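\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ten}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\point}[1][]{\subsection{#1}}
\newcommand{\subpoint}[1][]{\subsubsection{#1}}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

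\title{Stability and the growth of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kamensky asked whether one can do model theory inside a tensor category. We
show that the answer is decided by the growth of the category, over any field.

If the growth is moderate, the theory of integral domains in the category has a
totally transcendental model completion, internal to a pure algebraically closed
field. If it is not, every existentially closed domain interprets arithmetic,
and the solvability of tensor equations is undecidable. We deduce that
Chevalley's constructibility theorem holds in a tensor category precisely when
it has moderate growth. The first half also gives a model theoretic proof of
Deligne's theorems on the existence and uniqueness of fibre functors.
\end{abstract}
\maketitle

\section*{Introduction}
This paper identifies two dividing lines with each other. One separates the
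tensor categories of \emph{moderate growth}, where the length of $X^{\Ten n}$ is
at most exponential in $n$, from all others. The other separates the first order
theories that admit a structure theory from those that interpret arithmetic.

In characteristic $0$, Deligne \cite{D90,D02} showed that a tensor category of
moderate growth over an algebraically closed field is a category of
representations of a supergroup. In characteristic $p$ there is a conjectural
analogue \cite{BEO}, recently proved for finite categories \cite{OAI,CF}. Beyond
moderate growth there are many examples, such as the interpolation categories of
\cite{D07} and the categories attached to oligomorphic groups in \cite{HS}, but
there is no comparable general theory.

Kamensky \cite{K} attached a first order theory $T_\Cc$ to a tensor category
$\Cc$ of characteristic $0$ whose objects have natural numbers as ranks. Its
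models are the fibre functors over algebraically closed fields, and he recovered
the Tannakian group as the binding group of $T_\Cc$. He asked for a model
theoretic proof of the main results of \cite{D90}, which say that $T_\Cc$ is
consistent and induces no new structure on the field. He also asked whether one
can do model theory, with elimination of quantifiers and of imaginaries, inside
a Tannakian category, or even inside a general tensor category.

We answer both questions. A general tensor category has no fibre functor, so we
keep Kamensky's language and weaken his axioms to those of an integral domain in
$\Cc$ (Definition~\ref{dom:def}). The existentially closed \emph{$\Cc$-domains}
then play the role of algebraically closed fields.

\begin{maintheorem}
Let $\Cc$ be a tensor category over an arbitrary field $\kk$.
\begin{enumerate}
\item[(A)] If $\Cc$ has moderate growth, the existentially closed $\Cc$-domains
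are the models of a complete, totally transcendental theory $T^*_\Cc$ with
elimination of quantifiers. All sorts are internal to a pure algebraically
closed field over $\kk$, and imaginaries are eliminated once projective spaces
are added.
\item[(B)] If $\Cc$ does not have moderate growth, every existentially closed
$\Cc$-domain interprets $(\NN,+,\cdot)$ without parameters and has an
undecidable existential theory. Some of them interpret full second order
arithmetic. They do not form an elementary class.
\item[(C)] $\Cc$ has moderate growth if and only if Chevalley's constructibility
theorem holds in $\Cc$, if and only if every finitely generated commutative
algebra in $\Ind\Cc$ has Noetherian spectrum.
\end{enumerate}
\end{maintheorem}

So there is no intermediate behaviour. For instance, $\Cc$ has moderate growth
as soon as one existentially closed domain is stable, or simple, or dependent.
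In Kamensky's setting $T^*_\Cc$ is exactly $T_\Cc$ (Corollary~\ref{mod:deligne}),
which answers his first question.

Part (A) is Theorem~\ref{mod:main} with Proposition~\ref{mod:ei}. Its proof uses
no fibre functor, so it is independent of the conjecture in \cite{BEO}. The main
step is that a relation among the permutations of $X^{\Ten n}$ makes every
morphism out of $X$ generically split, and this gives amalgamation. Part (B) is
Theorems~\ref{sup:main} and~\ref{sup:undec}. There the main step is that, when
there is no such relation, every object becomes generically a direct summand of
$X$, so that the one sort $X$ sees all the others. Part (C) is
Theorem~\ref{spec:main}. Section~\ref{back} is background, and Section~\ref{dom}
sets up the theory.

The closest earlier work is as follows. O'Sullivan \cite{OS} studied integral
rigid categories in characteristic $0$, and constructed their fractional
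closures and super Tannakian hulls. These results are an algebraic counterpart
of (A) in that characteristic. Coulembier \cite{Cou} developed commutative
algebra in tensor categories. He proved that finitely generated algebras are
Noetherian if the category maps to a maximally nilpotent and geometrically
reductive one, and by \cite{CouGR,CFNO} this covers the categories that satisfy
the conjecture in \cite{BEO}. In the other direction, Coulembier and Sherman
\cite{CS} found badly behaved algebras in particular categories of
superexponential growth. Hyslop \cite{Hy}, building on \cite{BHR}, showed that a
rational rigid $2$-ring with Nullstellensatzian unit is a tensor triangulated
field exactly when it is Schur-finite. This is the nearest dichotomy to ours
that we know; it is confined to characteristic $0$ and does not concern
definability. The shape of (B) is familiar from existentially closed division
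rings \cite{HW}. A different first order treatment of Tannakian categories, in
which the objects are elements of the structure, appears in \cite{PW}.

\point[Questions]
We leave the following open.

\subpoint
Domains do not see nilpotents. For example, the sort of an odd line is zero, so
$T^*_\Cc$ does not determine $\Cc$ in general. Is there a richer tame theory that
does? This is related to the third question in \cite{K}, which we do not address.

\subpoint
Does (B) survive if one allows only the domains that come from exact tensor
functors to other tensor categories?

\section{Model companions and growth}\label{back}
Nothing in this section is new.

\point[Model theory]\label{back:mt}
Theories are many-sorted, and languages may be uncountable. Let $T$ be a
universal theory. A model $M$ is \emph{existentially closed} (e.c.) if every
quantifier-free formula over $M$ that has a solution in a model of $T$ extending
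$M$ has one in $M$. Every model embeds in an e.c.\ model. A \emph{model
companion} of $T$ is a model complete theory $T^*\supseteq T$ such that every
model of $T$ embeds in a model of $T^*$. It exists if and only if the e.c.\
models form an elementary class, and then these are its models. If moreover the
models of $T$ have the amalgamation property, then $T^*$ eliminates quantifiers.
A complete totally transcendental theory has a prime model, which is atomic. See
\cite[Ch.~8]{Hod} and \cite[Ch.~3 and~5]{TZ}.

\point[Tensor categories]
Throughout, $\Cc$ is a \emph{tensor category} over a field $\kk$: a small
$\kk$-linear abelian rigid symmetric monoidal category with bilinear tensor
product and $\End(\1)=\kk$. Then $\Ten$ is exact and $\1$ is simple \cite{DM}. We
suppress the associativity and unit constraints, and write $X^*$ for the dual of
$X$. Objects are not assumed to have finite length. The category has
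\emph{moderate growth} if for every $X$ there is a real $r$ such that
$X^{\Ten n}$ has length at most $r^n$ for all $n$.

Call an object $X$ \emph{small} if $\kk S_n\to\End(X^{\Ten n})$ has a non-zero
kernel for some $n$ (hence for all larger $n$), and \emph{large} otherwise. The
next lemma is contained in \cite[\S4]{CEO}. We include a proof, by the counting
argument of Regev and Latyshev for polynomial identities.

\begin{lemma}\label{back:growth}
$\Cc$ has moderate growth if and only if all of its objects are small.
\end{lemma}
\begin{proof}
The dimension of $\End(X^{\Ten n})=\Hom(\1,(X\Ten X^*)^{\Ten n})$ is at most the
length of $(X\Ten X^*)^{\Ten n}$. Under moderate growth this is eventually less
than $n!$.

Conversely, let $0\ne a\in\kk S_m$ kill $X^{\Ten m}$. We may assume that the
order reversing permutation occurs in $a$. Placing $a$ on $m$ of the factors of
$X^{\Ten N}$, we rewrite the action of any permutation with a decreasing
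subsequence of length $m$ in terms of lexicographically smaller permutations.
Every other permutation is a union of $m-1$ increasing subsequences. Hence the
image of $\kk S_N$ in $\End(X^{\Ten N})$ has dimension at most $(m-1)^{2N}$, and
for $Y=X^{\Ten n}$ its image in $\End(Y^{\Ten N})$ has dimension at most
$(m-1)^{2nN}$. Suppose that $Y$ has a filtration with $N$ non-zero quotients
$Y_i$. Different permutations send $Y_1\Ten\cdots\Ten Y_N$ to different summands
of $(\bigoplus Y_i)^{\Ten N}$, so $\kk S_N$ acts faithfully on $Y^{\Ten N}$. Thus
$N!\le(m-1)^{2nN}$, and $N\le e(m-1)^{2n}$.
\end{proof}

\section{The theory of domains in a tensor category}\label{dom}

\point[The language]
Following \cite{K}, we have a sort $V_X$ for each object $X$, with symbols $0$
and $+$, a function symbol $V_X\to V_Y$ for each morphism $X\to Y$, function
symbols $\Ten:V_X\times V_Y\to V_{X\Ten Y}$, and a constant $1$ in $V_\1$. We
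write $M_X$ for $V_X(M)$.

A \emph{$\Cc$-ring} is a structure $M$ in which $X\mapsto M_X$ is an additive
functor to abelian groups, and $\Ten$ is biadditive, natural, associative, has
unit $1$, and is commutative in the sense that the symmetry of $\Cc$ takes
$x\Ten y$ to $y\Ten x$. In other words, $M$ is a lax symmetric monoidal functor.
These axioms are equations. Each $M_X$ is a module over the commutative
$\kk$-algebra $M_\1$. The initial $\Cc$-ring is $M^0_X=\Hom(\1,X)$.

\begin{defn}\label{dom:def}
A \emph{$\Cc$-domain}, or just a \emph{domain}, is a $\Cc$-ring $M$ such that
$M^0\to M$ is injective, and $x\Ten y\ne0$ whenever $x\ne0$ and $y\ne0$.
\end{defn}

This is a universal theory. Since $\1$ is simple and $\Ten$ is exact, $M^0$ is a
domain. So is any fibre functor over a field. The relation to domains in
$\Ind\Cc$ is explained in Lemma~\ref{spec:types}.

\point[The category of a ring]\label{dom:cat}
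For a $\Cc$-ring $M$, put $\Hom_M(X,Y)=M_{Y\Ten X^*}$. With composition given by
contraction, this defines a rigid symmetric monoidal additive category $\Cc_M$
with the same objects as $\Cc$, and $M_X=\Hom_M(\1,X)$. An equation between
morphisms of $\Cc_M$ is an atomic formula. If $M$ is a domain, then
$\Cc\to\Cc_M$ is faithful, and a tensor product of non-zero morphisms of $\Cc_M$
is non-zero. Note that for $c\in M_U$ and $f:X\to Y$, the morphism $c\Ten f$ goes
from $X$ to $U\Ten Y$.

A domain takes a monomorphism $f:X\to Y$ of $\Cc$ to an injective map. Indeed,
pushing out $f\Ten1_{X^*}$ along the evaluation $X\Ten X^*\to\1$ gives a non-zero
$c:\1\to U$ and a morphism $g:Y\to U\Ten X$ with $gf=c\Ten1_X$. If $fx=0$, then
$c\Ten x=0$.

\begin{lemma}\label{dom:prime}
Let $M$ be a domain.
\begin{enumerate}
\item Let $M\to B$ be a homomorphism of $\Cc$-rings. Let $S$ be a set of non-zero
elements of $B$, of various sorts, that contains the images of the non-zero
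elements of $M$ and is closed under $\Ten$ up to permutation of factors. Then $B$
has a quotient that is a domain extending $M$, in which no element of $S$
vanishes.
\item Consider a system of equations over $M$, and a term $t$ in its variables.
Suppose that for every $N$ there is a solution, in some $\Cc$-ring over $M$, with
$m\Ten t^{\Ten N}\ne0$ for all non-zero $m\in M$. Then there is a solution with
$t\ne0$ in a domain extending $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An ideal of $B$ is a subfunctor stable under tensoring with elements of $B$.
The ideal generated by $x$ consists of the elements $\phi x$, with $\phi$ a
morphism of $\Cc_B$. Let $I$ be maximal among the ideals disjoint from $S$. If
$x,y\notin I$, then $S$ has elements congruent modulo $I$ to some $\phi x$ and
$\psi y$. Their product is not in $I$, so $x\Ten y\notin I$. Take $B/I$.

(2) Apply (1) to the product of the given rings, with
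$S=\{m\Ten t^{\Ten n}: m\ne0,\ n\ge0\}$.
\end{proof}

\point[Square-zero elements]\label{dom:sq}
If $H$ is a commutative algebra in $\Cc$ and $M$ is a $\Cc$-ring, then
$M[H]_X=M_{X\Ten H}$ is a $\Cc$-ring over $M$. Take $H=\1\oplus Z^*$, with zero
multiplication on $Z^*$. The coevaluation is an element $u\in M[H]_Z$ with
$u\Ten u=0$, and each element of $M[H]_X$ is uniquely $m+\phi u$, with $m\in M_X$
and $\phi\in\Hom_M(Z,X)$. We call $u$ a \emph{square-zero generic} of sort $Z$.
If we successively adjoin square-zero generics $u_1,\dots,u_n$ of sorts
$Z_1,\dots,Z_n$, then
\begin{equation}\label{eq:generic}
\phi(u_1\Ten\cdots\Ten u_n)\ne0\quad\text{for every non-zero }
\phi\in\Hom_M(Z_1\Ten\cdots\Ten Z_n,X).
\end{equation}

\point[Independence]\label{dom:indep}
For $v_1,\dots,v_n\in M_X$, put
\[
\w=v_1\wedge\cdots\wedge v_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,
v_{\sigma(1)}\Ten\cdots\Ten v_{\sigma(n)}\in M_{X^{\Ten n}}.
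\]
This is $M_\1$-multilinear and alternating. We call the $v_i$ \emph{independent}
if $\w\ne0$. A subtuple of an independent tuple is independent. Replacing $v_i$
by $1_X$ in the formula for $\w$ gives a morphism $f_i:X\to X^{\Ten n}$ of
$\Cc_M$. We call the $f_i$ the \emph{cofactors} of the tuple. They satisfy
\begin{equation}\label{eq:cramer}
f_iv_j=\delta_{ij}\w,\qquad
v_1\wedge\cdots\wedge v_n\wedge y=\w\Ten y-\sum_i f_iy\Ten v_i .
\end{equation}

The first step in the next proof is a case of O'Sullivan's fractional closure
\cite[\S3]{OS}.

\begin{prop}\label{dom:linear}
Let $M$ be an e.c.\ domain. Then $K=M_\1$ is an algebraically closed field,
elements of $M_X$ are independent if and only if they are linearly independent
over $K$, and $M_X\Ten_KM_Y\to M_{X\Ten Y}$ is injective.
\end{prop}
\begin{proof}
We claim that if $w,w'\in M_Z$, $w\ne0$ and $w\Ten w'=w'\Ten w$, then
$w'\in Kw$. Let $M[\lambda]$ be the ring of polynomials over $M$ in a variable of
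sort $\1$. By Lemma~\ref{dom:prime}(1), it suffices to show that the ideal
generated by $\lambda w-w'$ meets $M$ trivially. Suppose that
$m=\sum_{i=0}^n\lambda^i\phi_i(\lambda w-w')$ lies in $M$, where the $\phi_i$ are
morphisms of $\Cc_M$. Then $\phi_nw=0$, $\phi_{i-1}w=\phi_iw'$ for $i>0$, and
$m=-\phi_0w'$. Since $\phi w\Ten w'=\phi w'\Ten w$, the equation $\phi w=0$
implies $\phi w'=0$. Descending induction gives $m=0$, and proves the claim.

Taking $Z=\1$ and $w'=1$, we see that $K$ is a field. Applying
Lemma~\ref{dom:prime}(1) to $M\Ten_KK^{\mathrm{alg}}$, we see that it is
algebraically closed.

Independent elements are clearly linearly independent. For the converse, it is
enough to show that if $v_1,\dots,v_n$ are independent and $v_1,\dots,v_n,y$ are
not, then $y$ is in the span of the $v_i$. By~\eqref{eq:cramer},
$\w\Ten y=\sum f_iy\Ten v_i$. Applying $1\Ten f_j$ gives
$\w\Ten f_jy=f_jy\Ten\w$, so $f_jy=\lambda_j\w$ for some $\lambda_j\in K$. Then
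$\w\Ten(y-\sum\lambda_iv_i)=0$, as required. Finally, if $\sum x_i\Ten v_i=0$
with the $v_i$ independent, then $1\Ten f_j$ gives $x_j\Ten\w=0$, so $x_j=0$.
\end{proof}

\section{Moderate growth and stability}\label{mod}
In this section $\Cc$ has moderate growth, so all objects are small. The first
lemma is a substitute for the adjugate of a matrix. Its proof imitates the way
Procesi \cite{Pr} and Razmyslov obtain the Cayley--Hamilton identity from the
vanishing of an antisymmetriser.

\begin{lemma}\label{mod:split}
Let $M$ be a domain, and $f:X\to Y$ a morphism of $\Cc_M$. There are an object
$U$, a non-zero $c\in M_U$, and a morphism $g:Y\to U\Ten X$ of $\Cc_M$ such that
\[(1_U\Ten f)\,g\,f=c\Ten f.\]
\end{lemma}
\begin{proof}
Since $X$ is small, there is a least $n\ge0$ such that $a\,f^{\Ten(n+1)}=0$ for
some non-zero $a=\sum a_\sigma\sigma\in\kk S_{n+1}$. Multiplying by a
permutation, we may assume that the identity occurs in $a$. Let $a'\in\kk S_n$ be
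the part of $a$ supported on the permutations that fix $n+1$. Then $a'\ne0$, so
$c=a'f^{\Ten n}$ is non-zero by the choice of $n$.

If $\sigma$ moves $n+1$, then the last input and the last output of
$\sigma f^{\Ten(n+1)}$ belong to two different copies of $f$. Hence
$\sigma f^{\Ten(n+1)}=(1\Ten f)\,g_\sigma\,(1\Ten f)$, where
$g_\sigma:X^{\Ten n}\Ten Y\to Y^{\Ten n}\Ten X$ consists of $\sigma$ and the
remaining $n-1$ copies of $f$. Put $g=-\sum a_\sigma g_\sigma$, the sum being
over these $\sigma$. The relation $af^{\Ten(n+1)}=0$ becomes
$c\Ten f=(1\Ten f)\,g\,(1\Ten f)$. By duality this is the assertion, with
$U=Y^{\Ten n}\Ten(X^{\Ten n})^*$.
\end{proof}

\begin{prop}\label{mod:ap}
Domains have the amalgamation property.
\end{prop}
\begin{proof}
Let $M'$ and $M''$ be domains extending $M$. For an object $Z$, let $B_Z$ be the
tensor product, over the additive category $\Cc_M$, of the functors
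$\Hom_{M''}(-,Z)$ and $X\mapsto M'_X$. It is generated by biadditive symbols
$[h,x]$, for $h\in\Hom_{M''}(X,Z)$ and $x\in M'_X$, subject to $[hf,x]=[h,fx]$
for $f$ in $\Cc_M$. The rule $[h,x]\Ten[h',x']=[h\Ten h',x\Ten x']$ makes $B$ a
$\Cc$-ring. The maps $x\mapsto[1,x]$ and $y\mapsto[y,1]$ are homomorphisms from
$M'$ and $M''$ to $B$ that agree on $M$. By Lemma~\ref{dom:prime}(1), it is
enough to show that for non-zero $x\in M'_X$ and $y\in M''_Y$, the product of
their images is non-zero. This product is $[h,x]$, where $h=1_X\Ten y$ and
$Z=X\Ten Y$.

Suppose that $[h,x]=0$. We use the usual criterion for vanishing in a tensor
product. Present the functor $M'$ as a quotient of $\Hom_M(X,-)\oplus P$, where
$P$ is a direct sum of representable functors and $1_X$ maps to $x$. By right
exactness, $(h,0)$ comes from the tensor product of $\Hom_{M''}(-,Z)$ with the
kernel. Since $\Cc_M$ has finite direct sums, it comes from a single symbol,
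which involves finitely many summands of $P$. So there are morphisms
$f_1:X\to T$ and $f_2:X'\to T$ of $\Cc_M$, an element $x'\in M'_{X'}$, and a
morphism $h':T\to Z$ of $\Cc_{M''}$, with
\[f_1x+f_2x'=0,\qquad h'f_1=h,\qquad h'f_2=0.\]

Let $c\in M_U$ and $g$ be given by Lemma~\ref{mod:split} for $f_2$, and put
$q=c\Ten1_T-(1_U\Ten f_2)g$. Then $qf_2=0$ and $(1_U\Ten h')q=c\Ten h'$. The
morphism $e=qf_1$ of $\Cc_M$ therefore satisfies
\[ex=0\ \text{ in }M',\qquad (1_U\Ten h')\,e=c\Ten1_X\Ten y\ \text{ in }M''.\]
Now let $c'\in M_{U'}$ and $g'$ be given by Lemma~\ref{mod:split} for $e$, and
put $r=c'\Ten1_X-g'e$. Then $(1_{U'}\Ten e)r=0$, so
$(1_{U'}\Ten c\Ten1_X\Ten y)\,r=0$ in $M''$. Up to a permutation, the left side
is $r\Ten c\Ten y$. As $M''$ is a domain, $r=0$. But then $c'\Ten x=g'ex=0$ in
$M'$, which is impossible.
\end{proof}

\point[The theory $T^*_\Cc$]\label{mod:theory}
Let $d(X)$ be the supremum of the lengths of independent tuples of sort $X$, in
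all domains. If $v_1,\dots,v_n\in M_X$ are independent, then tensor products of
cofactors show that the $S_N$-equivariant map
\begin{equation}\label{eq:embed}
(\kk^n)^{\Ten N}\to M_{X^{\Ten N}}
\end{equation}
defined by the $v_i$ is injective for all $N$. For $N=n$, it follows that
$\kk S_n$ acts faithfully on $X^{\Ten n}$. Hence $d(X)$ is finite.

The theory $T^*_\Cc$ says that $M$ is a domain, that $M_\1$ is an algebraically
closed field, and that each $M_X$ has a basis over $M_\1$ consisting of $d(X)$
independent elements.

\begin{theorem}\label{mod:main}
$T^*_\Cc$ is the model companion of the theory of $\Cc$-domains. It eliminates
quantifiers, and is complete and totally transcendental. Each $V_X$ is internal
to $V_\1$, and the structure induced on $V_\1$ is that of a field with constants
for $\kk$. There is a model with field $\kk^{\mathrm{alg}}$ from which every
model is obtained by extension of scalars.
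\end{theorem}
\begin{proof}
Let $M$ be an e.c.\ domain. Some domain contains $d(X)$ independent elements of
sort $X$. Amalgamating it with $M$ over $M^0$, we see that $M$ does too. By
Proposition~\ref{dom:linear} they form a basis. So $M$ is a model of $T^*_\Cc$,
and every domain embeds in a model.

Let $M\subseteq M'$ be models, with fields $K\subseteq K'$. An independent basis
of $M_X$ stays independent in $M'$, so it is linearly independent over $K'$. It
is then a basis of $M'_X$, since the dimensions agree. Thus $M'=M\Ten_KK'$. As in
\cite{K}, a choice of bases in all sorts makes $M$ definable in the field $K$,
with the structure constants as parameters. The same formulas define $M'$ in
$K'$. Since $K\prec K'$, we get $M\prec M'$. Hence $T^*_\Cc$ is the model
companion. The choice of bases also shows that it is totally transcendental, and
that each sort is internal to $V_\1$. Quantifiers are eliminated by
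Proposition~\ref{mod:ap}, and the theory is complete because all models contain
$M^0$.

A term of sort $Z$ in variables $\bar\lambda$ from $V_\1$ can be written as
$\sum_{i=1}^np_i(\bar\lambda)e_i$, where the $p_i$ are polynomials over $\kk$ and
the $e_i\in\Hom(\1,Z)$ are linearly independent. The morphism $(e_i):\1^n\to Z$
is a monomorphism, because $\1$ is simple with endomorphism field $\kk$.
By~\ref{dom:cat}, the term vanishes if and only if all $p_i(\bar\lambda)$ do.
With elimination of quantifiers, this determines the induced structure.

Finally, the prime model is atomic, and the transcendental type in $V_\1$ is not
isolated. So its field is $\kk^{\mathrm{alg}}$. It embeds in every model, and we
saw that an embedding of models is an extension of scalars.
\end{proof}

The next argument is Hrushovski's, for linear structures \cite{Hr}.

\begin{prop}\label{mod:ei}
$T^*_\Cc$ eliminates imaginaries once the projective spaces of the sorts $V_X$
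are added.
\end{prop}
\begin{proof}
We work in a large saturated model. Since $V_X\times V_Y=V_{X\oplus Y}$, it is
enough to code definable subsets of one $V_X$. These are constructible.
Automorphisms are semilinear, so they respect the Zariski topology. By Noetherian
induction, we need only code a closed set $D$.

Let $D$ be defined by polynomials of degree at most $r$. Put
$Y=(\1\oplus X)^{\Ten r}$, and let $E\subseteq V_Y$ be the span of the elements
$(1,x)^{\Ten r}$ with $x\in D$. By Proposition~\ref{dom:linear}, every polynomial
of degree at most $r$ in $x$ is a linear function of $(1,x)^{\Ten r}$. So
$D=\{x:(1,x)^{\Ten r}\in E\}$. An automorphism therefore preserves $D$ if and only
if it preserves $E$, that is, if and only if it fixes the line spanned by the
wedge of a basis of $E$.
\end{proof}

To compare with \cite{K}, we compute $d(X)$ in characteristic $0$. Let $(N^n)$ be
the partition with $n$ rows of length $N$, and let $S_\lambda$ denote the Schur
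functor of $\lambda$.

\begin{lemma}\label{mod:rect}
In characteristic $0$, $d(X)\ge n$ if and only if $S_{(N^n)}X\ne0$ for all $N$.
\end{lemma}
\begin{proof}
The Young symmetriser $y$ of $(N^n)$ is non-zero on $(\kk^n)^{\Ten nN}$, so one
direction follows from~\eqref{eq:embed}. For the other, adjoin to $M^0$
square-zero generics $u_{il}$ of sort $X$, for $i\le n$ and $l\le N$, and put
$v_i=\sum_lu_{il}$. Then
$(v_1\wedge\cdots\wedge v_n)^{\Ten N}=y(\bigotimes u_{il})$. Now
use~\eqref{eq:generic} and Lemma~\ref{dom:prime}(2).
\end{proof}

\begin{cor}\label{mod:deligne}
Let $\Cc$ be any tensor category of characteristic $0$ in which the rank
$\rk(X)$, the trace of $1_X$, is always a natural number. Then $\Cc$ has moderate
growth, and the models of $T^*_\Cc$ are exactly the fibre functors over
algebraically closed fields. Thus $T^*_\Cc$ is the theory $T_\Cc$ of \cite{K}
(with constants for $\kk$), which is therefore consistent and complete, and
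induces no new structure on the field.
\end{cor}
\begin{proof}
The rank is additive in exact sequences. If $X\ne0$, then $\1$ embeds in
$X\Ten X^*$, so $\rk(X)\ne0$. If $\rk(X)=r$, the rank of $S_\lambda X$ is
$\dim S_\lambda(\kk^r)$, because a permutation with $j$ cycles has trace $r^j$.
So $S_\lambda X\ne0$ if and only if $\lambda$ has at most $r$ rows. Hence $X$ is
small, and $d(X)=\rk(X)$.

Let $M$ be a model of $T^*_\Cc$, with field $K$. The injection
$M_X\Ten_KM_Y\to M_{X\Ten Y}$ is bijective, by dimension. So $M$ is a monoidal
functor, and preserves duals. It preserves monomorphisms by~\ref{dom:cat}, hence
also epimorphisms, and it is exact by additivity of the rank. Conversely, a fibre
functor over an algebraically closed field clearly satisfies the axioms of
$T^*_\Cc$.
\end{proof}

\begin{remark}
In particular, a fibre functor exists. Any two fibre functors over fields embed
in a common model, so they become isomorphic over a common extension. These are
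\cite[7.1]{D90} and the case of fields in \cite[1.12]{D90}, neither of which was
used above.
\end{remark}

\begin{remark}\label{mod:super}
Let $\kk$ be algebraically closed of characteristic $0$, and let $F$ be the super
fibre functor of \cite{D02}. If $F(X)$ has dimension $m|n$, then $S_\lambda X$
vanishes exactly when $\lambda_{m+1}>n$ (\emph{loc.\ cit.}), so $d(X)=m$ by
Lemma~\ref{mod:rect}. Thus $T^*_\Cc$ is the theory of the even part of $F$.
\end{remark}

\section{Superexponential growth and arithmetic}\label{sup}
In this section $\Cc$ does not have moderate growth. By Lemma~\ref{back:growth},
we may fix a large object $X$.

\begin{lemma}\label{sup:shift}
Every domain extends to a domain containing $s:X\to X$ and $v\in V_X$ such that
$v,sv,\dots,s^{n-1}v$ are independent for all $n$. In particular, $M_X$ has
infinite dimension for every e.c.\ domain $M$.
\end{lemma}
\begin{proof}
By compactness we may fix $n$. We apply Lemma~\ref{dom:prime}(2) to the term
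$t=v\wedge sv\wedge\cdots\wedge s^{n-1}v$, with no equations. The term
$t^{\Ten N}$ has degree $P=nN$ in $v$ and degree $Q=Nn(n-1)/2$ in $s$. Adjoin
square-zero generics $u_1,\dots,u_P$ of sort $X$ and $s_1,\dots,s_Q$ of sort
$X\Ten X^*$, and put $v=\sum u_i$ and $s=\sum s_j$.

Then $t^{\Ten N}$ is a non-empty signed sum of distinct expressions. Each is a
tensor product of $P$ chains $s_{j_1}\cdots s_{j_r}u_i$, in which every $u_i$ and
every $s_j$ occurs exactly once. Such an expression is
$\phi(u_1\Ten\cdots\Ten u_P\Ten s_1\Ten\cdots\Ten s_Q)$, where
\[\phi\in\Hom\bigl(X^{\Ten P}\Ten(X\Ten X^*)^{\Ten Q},X^{\Ten P}\bigr)
=\End(X^{\Ten(P+Q)})\]
is the permutation that records where the output of each $u_i$ and $s_j$ goes.
The chains can be read off from this permutation, so distinct expressions give
distinct permutations. Since $X$ is large, their signed sum is non-zero, and it
stays so when tensored with a non-zero element of the given domain. We conclude
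by~\eqref{eq:generic}.
\end{proof}

In characteristic $0$, Deligne splits a copy of $\1$ off an object after
extending scalars to a non-zero algebra \cite{D90,D02}. His argument divides by
$n!$. The next proposition splits off an arbitrary object, in any characteristic,
at the cost of a factor $c$. It matters that $c$ has the fixed sort $X$.

\begin{prop}\label{sup:absorb}
Let $M$ be a domain, and $a:Y\to Y'$ a morphism of $\Cc_M$. Assume that
$\{y\in M_Y:ay=0\}$ contains independent tuples of every finite length. Then for
every object $W$, some domain extending $M$ contains $b:W\to Y$,
$g:Y\to X\Ten W$ and a non-zero $c\in V_X$ such that
\[ab=0\qquad\text{and}\qquad gb=c\Ten1_W.\]
\end{prop}
\begin{proof}
We apply Lemma~\ref{dom:prime}(2) to these equations and the term $c$. Fix $N$,
and independent $v_1,\dots,v_N\in M_Y$ killed by $a$. Let $\w\in M_Z$ be their
wedge, where $Z=Y^{\Ten N}$, and let $f_l:Y\to Z$ be the cofactors. First adjoin
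square-zero generics $u_1,\dots,u_N$ of sort $X\Ten Z^*$, viewed as morphisms
$Z\to X$.

Next, let $H=\1\oplus W\oplus W^*\oplus\1\eps$. We make $H$ a commutative algebra
with unit the first summand, by letting $W$ and $W^*$ multiply into $\1\eps$ by
evaluation, and setting all other products among the last three summands to
zero. For any $\Cc$-ring $B$, the inclusion $W\to H$ and the coevaluation
$\1\to W\Ten W^*\subseteq W\Ten H$ define morphisms $\beta:W\to\1$ and
$\gamma:\1\to W$ of $\Cc_{B[H]}$. The duality axiom gives $\gamma\beta=\eps1_W$.
Also $\eps^2=0$, and multiplication by $\eps$ is injective on $B$. Perform this
extension $N$ times, obtaining $\beta_l,\gamma_l,\eps_l$ for $l\le N$, and put
\[
b=\sum_lv_l\beta_l,\qquad g=\sum_l(u_lf_l)\Ten\gamma_l,\qquad
c=\sum_l\eps_l\,u_l\w .
\]
Clearly $ab=0$. By~\eqref{eq:cramer},
\[gb=\sum_{l,j}(u_lf_lv_j)\Ten(\gamma_l\beta_j)
=\sum_lu_l\w\Ten\eps_l1_W=c\Ten1_W.\]
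Since $\eps_l^2=0$,
\[c^{\Ten N}=\eps_1\cdots\eps_N\Bigl(\sum_{\sigma\in S_N}\sigma\Bigr)
(u_1\w\Ten\cdots\Ten u_N\w)=\eps_1\cdots\eps_N\,\phi(u_1\Ten\cdots\Ten u_N).\]
Up to a permutation of factors, $\phi$ is the tensor product of
$\sum\sigma\in\End(X^{\Ten N})$ with $N$ copies of the transpose $Z^*\to\1$ of
$\w$. The first factor is non-zero because $X$ is large. So $m\Ten\phi\ne0$ for
every non-zero $m\in M$, and $m\Ten c^{\Ten N}\ne0$ by~\eqref{eq:generic}.
\end{proof}

Taking $Y=X$ and $a=0$, and using Lemma~\ref{sup:shift}, we get the following.

\begin{cor}\label{sup:compress}
Let $M$ be an e.c.\ domain and $W$ an object. Then $M$ contains $b:W\to X$,
$g:X\to X\Ten W$ and a non-zero $c\in M_X$ with $gb=c\Ten1_W$. In particular,
$b$ is injective on $M_W$.
\end{cor}

\point\label{sup:params}
Let $Y$ be an object. A \emph{parameter} for $Y$ is a pair $\pi=(p,z)$, where
$p:Y\to X\Ten Y$ and $0\ne z\in V_X$. It defines the linear subspace
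\[E(\pi)=\{y\in V_Y:py=z\Ten y\}.\]
Let $\Theta(\pi)$ be the existential formula saying that there are $b:X\to Y$,
$g:Y\to X\Ten X$ and a non-zero $c\in V_X$ with $pb=z\Ten b$ and $gb=c\Ten1_X$.

\begin{prop}\label{sup:finite}
Let $M$ be an e.c.\ domain, and $Y$ an object.
\begin{enumerate}
\item $E(\pi)$ has infinite dimension if and only if $\Theta(\pi)$ holds in $M$.
\item Every finite-dimensional subspace of $M_Y$ has the form $E(\pi)$.
\end{enumerate}
Hence the finite-dimensional subspaces of $M_Y$ form a definable family, defined
by formulas that have no parameters and do not depend on $M$.
\end{prop}
\begin{proof}
(1) If $E(\pi)$ has infinite dimension, apply Proposition~\ref{sup:absorb} with
$a=p-z\Ten1_Y$ and $W=X$. Conversely, a witness $b$ for $\Theta(\pi)$ is an
injective linear map from $M_X$ to $E(\pi)$, and $M_X$ has infinite dimension.

(2) Let $v_1,\dots,v_n$ be a basis of the subspace, with wedge $\w$ and cofactors
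$f_i$. By Corollary~\ref{sup:compress} there is $b_0:Y^{\Ten n}\to X$ with
$b_0\w\ne0$. Put
\begin{equation}\label{eq:param}
z=b_0\w,\qquad p=\sum_{i=1}^n(b_0f_i)\Ten v_i.
\end{equation}
Then $pv_j=z\Ten v_j$. Conversely, suppose that $py=z\Ten y$. Applying
$v_1\wedge\cdots\wedge v_n\wedge-$ to the second factor gives
$0=z\Ten(v_1\wedge\cdots\wedge v_n\wedge y)$. So $y$ is in the span of the $v_i$,
by Proposition~\ref{dom:linear}.
\end{proof}

\begin{theorem}\label{sup:main}
There are formulas without parameters that interpret $(\NN,+,\cdot)$ in every
e.c.\ domain. The theory of $\Cc$-domains has no model companion. Every domain
embeds in an e.c.\ domain that interprets, with parameters, the structure
$(\NN,\mathcal{P}(\NN),\in,+,\cdot)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{sup:finite}, we may quantify over the finite-dimensional
subspaces of any sort. Two of them, $E\subseteq V_Y$ and $E'\subseteq V_{Y'}$,
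have the same dimension if and only if some finite-dimensional subspace of
$V_{Y\oplus Y'}$ is the graph of a bijection $E\to E'$. We interpret $\NN$ as the
set of finite-dimensional subspaces of $V_X$, modulo equality of dimension. The
sum of $E$ and $E'$ is the dimension of $E\times E'\subseteq V_{X\oplus X}$. By
Proposition~\ref{dom:linear}, their product is the dimension of the least
finite-dimensional subspace of $V_{X\Ten X}$ that contains $x\Ten x'$ for all
$x\in E$ and $x'\in E'$.

Take an ultrapower of an e.c.\ domain, by a non-principal ultrafilter on $\NN$.
There the same formulas interpret a non-standard model of arithmetic, so the
ultrapower is not e.c. Hence there is no model companion.

For the last statement, pass to an e.c.\ extension containing $s$ and $v$ as in
Lemma~\ref{sup:shift}. For each $S\subseteq\NN$, consider the following
conditions on a parameter $\pi_S=(p,z)$ for $X$: the elements
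$ps^iv-z\Ten s^iv$ vanish for $i\in S$, and any finitely many of those with
$i\notin S$ are independent. By Proposition~\ref{sup:finite}(2), these conditions
are finitely satisfiable. By compactness, there is an e.c.\ extension $M$
containing such a $\pi_S$ for every $S$.

In $M$, let $F_n$ be the span of $v,\dots,s^{n-1}v$. The $F_n$ with $n\ge1$ are
exactly the finite-dimensional subspaces $F\ni v$ that have no proper subspace
$F'\ni v$ with $sF'\cap F\subseteq F'$. Indeed, $F_n$ clearly has this property.
If $F$ has it, and $n$ is largest with $F_n\subseteq F$, then
$sF_n\cap F\subseteq F_n$, so $F=F_n$. Thus $n\mapsto F_n$ is definable over $s$
and $v$. To each parameter $\pi$ we attach the set
\[\{n\in\NN:E(\pi)\cap F_{n+1}\ne E(\pi)\cap F_n\}.\]
This is a definable family of subsets of $\NN$, and $\pi_S$ gives $S$.
\end{proof}

\point[Tensor equations]
A \emph{tensor system} is a finite set of equations, together with one
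inequation, between expressions built by composition and tensor product from
$0$, $1_X$ and finitely many unknown morphisms between tensor powers of $X$. It
is a finite combinatorial object, which does not depend on $\Cc$.

We use the following theorem of Gurevich and Lewis \cite{GL}. Consider pairs
consisting of a finite presentation of a semigroup with zero, and a word $w$ in
the generators. There is no recursive set that contains every pair for which
$w=0$ follows from the relations, and contains no pair for which $w\ne0$ in some
finite semigroup with zero satisfying the relations.

\begin{theorem}\label{sup:undec}
No algorithm decides whether a tensor system has a solution in some domain. The
same holds for solutions in any fixed e.c.\ domain.
\end{theorem}
\begin{proof}
Take a presentation with generators $s_1,\dots,s_m$ and relations of the forms
$r=r'$ and $r=0$, where $r,r'$ are non-empty words with lengths $|r|\ge|r'|$. Let
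$w$ be a non-empty word. The unknowns are $c:\1\to X$ and
$t_{s_i}:X\to X\Ten X$. For each non-empty word $r$, define
$t_r:X\to X^{\Ten|r|}\Ten X$ by $t_{s_ir}=(1_{X^{\Ten|r|}}\Ten t_{s_i})\,t_r$. For
the two kinds of relations we impose, respectively,
\[t_r=\bigl(1_{X^{\Ten|r'|}}\Ten c^{\Ten(|r|-|r'|)}\Ten1_X\bigr)\,t_{r'}
\qquad\text{and}\qquad t_r=0.\]
The inequation is $c\Ten t_w\ne0$.

Suppose that there is a solution in a domain. If two words differ by one
application of a relation $r=r'$, then the morphism of one is obtained from that
of the other by tensoring with copies of $c$ and permuting factors. So one
vanishes if and only if the other does. The morphism of a word that contains the
left side of a relation $r=0$ vanishes. Since $t_w\ne0$, the relations do not
imply $w=0$.

Now suppose that the relations hold, and $w\ne0$, in a finite semigroup $G$ with
zero. Adjoin a unit, and let $G$ act on the vector space
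$W=\kk[G\cup\{1\}]/\kk0$, viewed as a direct sum of copies of $\1$ in $\Cc$. The
zero of $G$ acts as zero, and $w$ does not. In any e.c.\ domain, take $b,g,c$ as
in Corollary~\ref{sup:compress}, and put $t_{s_i}=(1_X\Ten bs_i)\,g$. From
$gb=c\Ten1_W$ we get
\[t_r=\bigl(1_X\Ten c^{\Ten(|r|-1)}\Ten br\bigr)\,g\]
for all non-empty words $r$, so the equations hold. Moreover
$t_wb=c^{\Ten|w|}\Ten bw$, and $bw\ne0$ because $gbw=c\Ten w$. So the inequation
holds as well.

A decision procedure for either problem would thus separate the two sets of
Gurevich and Lewis.
\end{proof}

\begin{remark}
In the situation of Remark~\ref{mod:super}, a tensor system translates into a
system of polynomial equations and inequations over $\mathbb{Q}$, so its
solvability is decidable. Over an algebraically closed field of characteristic
$0$, moderate growth is therefore equivalent to the decidability of this problem
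for every object.
\end{remark}

\section{Spectra of commutative algebras}\label{spec}
We now restate part of the dichotomy without model theory. Here $\Cc$ is any
tensor category.

\point
For an object $Y$, let $A_Y=\Sym(Y^*)$, a commutative algebra in $\Ind\Cc$. The
finitely generated commutative algebras are the quotients of these. Every
subobject of $A_Y$ is a filtered union of subobjects that lie in $\Cc$, which we
call \emph{compact}. As in \cite{Cou}, a proper ideal $P$ is \emph{prime} if
$UU'\subseteq P$ implies $U\subseteq P$ or $U'\subseteq P$, for all compact
$U,U'$. The sets $\{P:U\subseteq P\}$ with $U$ compact form a basis of closed
sets for $\Spec A_Y$, and their Boolean combinations are the \emph{constructible}
sets. We say that \emph{Chevalley's theorem holds in $\Cc$} if all projections
$\Spec A_{Y\oplus Y'}\to\Spec A_Y$ take constructible sets to constructible sets.

\begin{lemma}\label{spec:types}
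$\Spec A_Y$ is in bijection with the set of quantifier-free types of elements of
sort $Y$ in domains. The basic closed sets are those defined by one equation, and
projection corresponds to restriction of types.
\end{lemma}
\begin{proof}
A term in a variable $y$ of sort $Y$ has the form $t=\phi\hat y$, where
$\hat y=(1,y,\dots,y^{\Ten N})$ has sort $T=\bigoplus_{n\le N}Y^{\Ten n}$ and
$\phi:T\to Z$ is a morphism of $\Cc$. Let $|t|$ be the image of
$Z^*\to T^*\to A_Y$. Every compact subobject arises in this way, and
$|t\Ten t'|=|t|\,|t'|$.

Suppose that $|t|\subseteq\sum|t_i|$ for finitely many terms $t_i=\phi_i\hat y$
that vanish at an element $y$ of a domain. Let $\psi$ be the morphism out of $T$
whose components are the $\phi_i$ and the maps $1-\sigma$, for all permutations
$\sigma$ of the factors of the summands. Then $\psi\hat y=0$, and by duality
$\ker\psi\subseteq\ker\phi$. Since domains preserve monomorphisms, $\hat y$ maps
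to zero in the sort of $T/\ker\psi$. So $t$ vanishes at $y$.

It follows that $P_y=\sum\{|t|:t(y)=0\}$ contains $|t|$ if and only if $t(y)=0$.
In particular, $P_y$ is a prime ideal. Conversely, let $P$ be prime. The
$\Cc$-ring $Z\mapsto\Hom(\1,Z\Ten A_Y/P)$ has a tautological element $y$ of sort
$Y$, and $t(y)=0$ if and only if $|t|\subseteq P$. So $y$ generates a domain, and
$P=P_y$. The remaining assertions follow from this description.
\end{proof}

\begin{theorem}\label{spec:main}
The following are equivalent.
\begin{enumerate}
\item $\Cc$ has moderate growth.
\item Chevalley's theorem holds in $\Cc$.
\item Every finitely generated commutative algebra in $\Ind\Cc$ has Noetherian
spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Lemma~\ref{spec:types}, (2) follows from elimination of
quantifiers in $T^*_\Cc$. In a model of $T^*_\Cc$, an equation in $y$ defines a
Zariski closed subset of the finite-dimensional space $V_Y$. So any set of
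equations is implied there by a finite subset. Since $T^*_\Cc$ is complete, the
same implications hold in all domains. This gives (3).

Now let $X$ be large, and use the notation of~\ref{sup:params} with $Y=X$.
Consider the equations $ps^iv=z\Ten s^iv$, for $i\in\NN$, in the variables
$s,v,p,z$. By Lemma~\ref{sup:shift} and Proposition~\ref{sup:finite}(2), the
first $n$ of them do not imply the next. So (3) fails.

Let $D$ be the set of quantifier-free types of parameters that satisfy $\Theta$
in some domain. It is the projection of a constructible set. In an e.c.\ domain,
let $\pi_n=(p,z)$ be the parameter~\eqref{eq:param} of an $n$-dimensional
subspace. Antisymmetrising $p^{\Ten(n+1)}$ in the second outputs of the $n+1$
copies of $p$ gives zero, since only $n$ vectors $v_i$ occur there. This equation
belongs to the type of $\pi_n$. In any domain, it implies that
$z^{\Ten(n+1)}\Ten(y_0\wedge\cdots\wedge y_n)=0$ for all
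$y_0,\dots,y_n\in E(\pi)$. So $E(\pi)$ has finite dimension for every realisation
$\pi$ of this type in an e.c.\ domain. By Proposition~\ref{sup:finite}(1), the
type of $\pi_n$ is not in $D$.

On the other hand, let $\pi$ be the class of $(\pi_n)_n$ in a non-principal
ultrapower. Then $E(\pi)$ contains independent tuples of every length, so the
type of $\pi$ is in $D$ by Proposition~\ref{sup:absorb}. By \L o\'s's theorem, no
quantifier-free formula defines $D$. So (2) fails.
\end{proof}

\end{document}
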